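# Sharp existence thresholds for critical N-Laplacian problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta_Nu=h(u)e^{\alpha|u|^{N/(N-1)}}$ in a smooth bounded domain. We determine, for every domain and every $N\ge2$, the optimal lower bound on $\beta=\liminf th(t)$ that guarantees a mountain pass solution below the compactness level. In the linking case we replace the threshold $e^{c/\sigma^{N-1}}$ of Ho and Perera by $C/\sigma$, show that this order is optimal, and find the exact threshold when $N=2$. We also treat resonance.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain with inradius $d$. Let $q=N/(N-1)$ and $\alpha>0$. We consider
$$-\Delta_Nu=g(u):=h(u)e^{\alpha|u|^q},\qquad u\in W:=W_0^{1,N}(\Omega).\tag{P}$$
We write $|\cdot|_s$ for the $L^s$ norm, $\|u\|=|\nabla u|_N$, $\omega=|S^{N-1}|$ and $G(t)=\int_0^tg$. Set
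$$E(u)=\frac{\|u\|^N}N-\int_\Omega G(u),\qquad K=\omega N^{N-1},\qquad H=\sum_{j=1}^{N-1}\frac1j,\qquad c_*=\frac K{N\alpha^{N-1}}.$$
The number $c_*$ is the compactness level. A *low-energy solution* is a nontrivial solution with $E(u)<c_*$.

Throughout, $h$ is continuous and, as $|t|\to\infty$,
$$h(t)=O(e^{\eta|t|^q})\ \ \forall\eta>0,\qquad G(t)=o(tg(t)),\qquad \beta:=\liminf th(t)\in(0,\infty].\tag{H}$$
This holds under the assumptions $h(t)\to0$, $0<\beta<\infty$ of Ho and Perera [14]. Put
$$\underline\mu=\liminf_{t\to0}\frac{NG(t)}{|t|^N},\qquad\overline\mu=\limsup_{t\to0}\frac{NG(t)}{|t|^N}.$$
Let $i$ be the cohomological index [12]. The eigenvalue $\lambda_k$ of $-\Delta_N$ is the infimum of $\sup_{u\in M}|u|_N^{-N}$ over symmetric subsets $M$ of the unit sphere of $W$ with $i(M)\ge k$. For $N=2$ these are the usual eigenvalues.

### Previous results

The best results known to me are the following.

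**Mountain pass case ($\overline\mu<\lambda_1$).** Extending [1, 8, 11], Ho and Perera [14, Theorem 1.1] obtain a nontrivial solution if $NG(t)\ge-\sigma t^N$ for all $t\ge0$, where $\sigma\geq0$, and
$$\alpha^{N-1}\beta>\frac1N\Big(\frac Nd\Big)^Ne^{\sigma/((N-1)\kappa)},\qquad\kappa=\frac1{N!}\Big(\frac Nd\Big)^N.\tag{1.1}$$
On the unit disc with $\sigma=0$ this reads $\alpha\beta>2$. There de Figueiredo, do Ó and Ruf [7] reached $\alpha\beta>4/e$, while de Figueiredo and Ruf [9] gave examples with small $\beta$ and no positive radial solution. Ibrahim, Masmoudi, Nakanishi and Sani [15] found the sharp constant for the related problem on the whole plane.

**Linking case ($k\ge2$, $\overline\mu<\lambda_k$).** Extending the planar result of [8], Ho and Perera [14, Theorem 1.3] obtain a nontrivial solution if $NG(t)\ge(\lambda_{k-1}+\sigma)|t|^N$ for all $t$, where $\sigma>0$, and
$$\alpha^{N-1}\beta>(N/d)^Ne^{c/\sigma^{N-1}}.\tag{1.2}$$
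For $h(t)=\lambda|t|^{N-2}t$ and $N\ge3$, Yang and Perera [23] prove existence when $\lambda>0$ is not one of the $\lambda_k$.

### New results

Let $Q_\mu(w)=\|w\|^N-\mu|w|_N^N$. For $\mu<\lambda_1$, let $c_\mu(r)$ be the infimum of $Q_\mu(w)$ over all $w\in W$ with $0\le w\le1$ and $w=1$ on some closed ball of radius $r$ in $\Omega$. Define
$$\rho_\mu=\limsup_{r\to0}\ r\exp\big[(\omega/c_\mu(r))^{1/(N-1)}\big].$$
Thus $\rho_0$ is the maximal conformal radius of $\Omega$, which equals $d$ for a ball. We show in Section 5 that $\rho_\mu<\infty$.

If $N=2$ and $\mu$ is not an eigenvalue, let $\mathcal G_\mu$ be the Dirichlet Green function of $-\Delta-\mu$. Define $R_\mu=\sup_xR_\mu(x)$, where
$$4\pi\mathcal G_\mu(y,x)=2\log\frac{R_\mu(x)}{|y-x|}+O(|y-x|)\qquad(y\to x).$$

**Theorem 1.** *Let $\mu\in\mathbb R$ satisfy $\mu\le\underline\mu\le\overline\mu<\lambda_1$. If*
$$\alpha^{N-1}\beta>e^{-1-H}(N/\rho_\mu)^N,$$
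*then (P) has a nonnegative low-energy solution. The hypotheses on $h$ are needed only for $t>0$.*

**Theorem 2.** *Let $k\ge2$ and $\overline\mu<\lambda_k$. Problem (P) has a low-energy solution in each of the following cases.*

*(a) $\underline\mu\ge\lambda_{k-1}+\sigma$ with $\sigma>0$, and $\alpha^{N-1}\beta>C/\sigma$, where $C$ depends only on $\Omega$ and $k$.*

*(b) $N=2$, $\lambda_{k-1}<\mu\le\underline\mu$, and $\alpha\beta>4/(e^2R_\mu^2)$.*

*(c) For some $\sigma,p>0$ we have $NG(t)\ge(\lambda_{k-1}+\sigma|t|^p)|t|^N$ near $0$, and $t^{1-qp/(N+p)}h(t)\to\infty$ as $t\to+\infty$.*

**Corollary 3.** *The problem $-\Delta_Nu=\lambda|u|^{N-2}ue^{|u|^q}$, $u\in W$, has a nontrivial solution for every $\lambda>0$.*

Indeed, Theorem 1 applies if $\lambda<\lambda_1$, and Theorem 2(c) with $p=q$ applies if $\lambda_{k-1}\le\lambda<\lambda_k$.

For sharpness, fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $\mu\in\mathbb R$ and $0<\beta<\infty$ put
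$$g_n(t)=\mu|t|^{N-2}t+f_n(t),\qquad f_n(t)=\chi(\alpha^{1/q}|t|-n)\,\frac\beta t\,e^{\alpha|t|^q}.$$
For these nonlinearities $h(t)\to0$ and $th(t)\to\beta$. Also $NG(t)\ge\mu|t|^N$ for all $t$, with equality near $0$.

**Theorem 4.** *In each of the following cases, for all large $n$, problem (P) with $g=g_n$ has no nontrivial solution with $E\le c_*$.*

*(a) $\mu<\lambda_1$ and $\alpha^{N-1}\beta<e^{-1-H}(N/\rho_\mu)^N$. If moreover $\Omega$ is a ball and $\mu\ge0$, there is no nontrivial nonnegative solution of any energy.*

*(b) $N=2$, $\mu$ is not an eigenvalue, and $\alpha\beta<4/(e^2R_\mu^2)$.*

*(c) $\mu=\lambda_1+\sigma$, $0<\sigma<c$ and $\alpha^{N-1}\beta<c/\sigma$, where $c=c(\Omega)>0$.*

So the constants in Theorems 1 and 2(b) are optimal on every domain, and the order $1/\sigma$ in Theorem 2(a) is optimal for $k=2$. On the unit disc with $\mu=0$, the exact threshold for positive solutions is $\alpha\beta=4/e^2$. We do not treat equality in the thresholds. Apart from the statement about balls, Theorem 4 does not exclude solutions of higher energy.

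To compare Theorem 1 with (1.1), assume $B_d(0)\subset\Omega$. Take $w=\min\{1,l^{-1}\log_+(d/|x|)\}$ with $l=\log(d/r)$. Then
$$Q_\mu(w)=\omega l^{1-N}\Big(1-\frac{\mu+o(1)}{N\kappa l}\Big),\qquad\text{so}\qquad\rho_\mu^N\ge d^Ne^{\mu/((N-1)\kappa)}.$$
Since $H>\log N$, Theorem 1 lowers (1.1) by a factor greater than $e$ on every domain. Theorems 1 and 2 also replace the global lower bounds on $G$ in [14] by conditions at $0$.

**Sources of the method.** The bubble profile and Lemma 5.1 come from Carleson and Chang [6], and the use of the conformal radius from Flucher [13]. The index argument adapts [23]. Bubbles near the boundary were used for one-sided problems in [5]. Cutting off the nonlinearity below a large height follows [15].

## 2. Preliminaries

Replacing $u$ by $\alpha^{1/q}u$ replaces $(\alpha,\beta)$ by $(1,\alpha^{N-1}\beta)$ and preserves $\underline\mu$ and $\overline\mu$. **From now on $\alpha=1$**, so $c_*=K/N$. We use the following standard facts.

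**(TM)** By the Trudinger–Moser inequality, $\int e^{\theta|u|^q}$ is bounded on $\{\theta^{N-1}\|u\|^N\le K\}$. For every $\theta$ it is bounded on compact subsets of $W$.

**(BM)** Suppose $u_n\rightharpoonup u$ in $W$, and $\Delta_Nu_n$ is the sum of a bounded sequence in $L^1$ and a null sequence in $W^*$. Then $\nabla u_n\to\nabla u$ a.e. along a subsequence, so $\Delta_Nu_n\to\Delta_Nu$ in distributions [4].

**(Reg)** An $L^s$ bound on the right-hand side, with $s>1$, and an $L^N$ bound on a nonnegative subsolution give local and global $L^\infty$ bounds [20]. Bounded solutions with bounded right-hand side and zero boundary values satisfy $C^{1,\tau}$ estimates up to the boundary [17]. In particular, solutions of (P) lie in $C^1(\overline\Omega)$.

**(Ind)** The index is monotone under odd continuous maps and increases by one under suspension. If $\Sigma$ is compact and symmetric, and $\Sigma\times[0,1]$ is the union of two closed symmetric sets containing $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$ respectively, then their intersection has index at least $i(\Sigma)$ [12]. If $\lambda_{k-1}<\lambda_k$, then
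$$S_{k-1}=\{u:\|u\|=1,\ \lambda_{k-1}|u|_N^N\ge1\}$$
has index $k-1$ [18, Proposition 3.53].

By (H), for every $\eta>0$,
$$|g(t)|\le C_\eta e^{(1+\eta)|t|^q},\qquad|G(t)|\le\eta\,tg(t)+C_\eta.\tag{2.1}$$
Moreover $G$ is bounded below and $E\in C^1(W)$.

**Lemma 2.1** (cf. [14, Proposition 2.1]). *Assume (2.1). If there is no low-energy solution, then $E$ has no Palais–Smale sequence at any level $c<c_*$ with $c\ne0$.*

*Proof.* Let $(u_n)$ be such a sequence. By (2.1),
$$NE(u_n)-\tfrac12E'(u_n)u_n\ge\tfrac12\|u_n\|^N-C.$$
So $\|u_n\|$ and $\int|u_ng(u_n)|$ are bounded, and $g(u_n)$ and $G(u_n)$ are uniformly integrable. Along a subsequence, $u_n\rightharpoonup u$, and $g(u_n)\to g(u)$, $G(u_n)\to G(u)$ in $L^1$. By (BM), $u$ solves (P). Also $E(u)\le c<c_*$, so $u=0$.

It follows that $\|u_n\|^N\to Nc<K$. By (TM), $g(u_n)$ is bounded in some $L^s$ with $s>1$. Hence $\|u_n\|^N=\int u_ng(u_n)+o(1)\to0$, contradicting $c\neq0$. ∎

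If $\max\{\overline\mu,0\}<\mu''<\lambda_k$, then $G(t)\le\mu''|t|^N/N+C|t|^{N+1}e^{2|t|^q}$. By (TM), for all small $\varepsilon>0$,
$$\inf_{\mathcal B_\varepsilon}E>0,\qquad\mathcal B_\varepsilon=\{u:\|u\|=\varepsilon,\ \|u\|^N\ge\lambda_k|u|_N^N\}.\tag{2.2}$$

Next let $\mu'<\underline\mu$ and $0<b<\beta$. Since $(e^{t^q}/(qt^q))'\le e^{t^q}/t$, there are $C$ and $T$ such that
$$G(t)\ge\frac{\mu'}N|t|^N-C|t|^{N+1}+\Phi(t),\qquad\Phi(t)=\frac{b\,e^{t^q}}{q\,t^q}\mathbf 1_{\{t\ge T\}}.\tag{2.3}$$

## 3. The sharp level estimate and Theorem 1

Below, $L\to\infty$ through the integers. We consider functions $v_L$ such that, for some $x_0\in\Omega$ and $\ell=\ell_L\to0$,
$$\ell^N\ge\rho^Ne^{-L},\qquad L-v_L(x_0+\ell y)\to\psi(y):=(N-1)\log(1+|y|^q)\tag{3.1}$$
locally uniformly in $y$.

**Lemma 3.1.** *Suppose $B:=b(\rho/N)^N>e^{-1-H}$. There is $\eta\in(0,\frac12)$, depending only on $B$ and $N$, such that (3.1) implies*
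$$c_*t^N\Big(1-\frac{(N-1)H-\eta}L\Big)-\int\Phi(tL^{-1/N}v_L)\le c_*\Big(1-\frac\eta L\Big)\tag{3.2}$$
*for $1\le t\le2$ and large $L$. At $t=2$ the left side tends to $-\infty$. For $0\le t\le1$, (3.2) holds even without the integral.*

*Proof.* The last claim holds because $(N-1)H\ge1$. For $1\le t\le2$ write $t^q=1+\theta/L$, so $0\le\theta\le3L$. At $x_0+\ell y$, with $y$ bounded,
$$(tL^{-1/N}v_L)^q=(L+\theta)(v_L/L)^q=L+\theta-q\psi(y)+o(1)+O(\theta/L).$$
Also
$$\int_{\mathbb R^N}e^{-q\psi}=\int_{\mathbb R^N}(1+|y|^q)^{-N}dy=\frac\omega N=\frac K{N^N}.$$
Fix $\eta$ and integrate over a large ball in $y$. For large $L$ we get
$$\int\Phi(tL^{-1/N}v_L)\ge\frac K{qL}(1-\eta)Be^{(1-\eta)\theta}.$$
For $\theta\ge\sqrt L$ this tends to infinity uniformly.

For $\theta\le\sqrt L$ we have $t^N\le1+(N-1)(1+\eta)\theta/L$. So the left side of (3.2) is at most
$$c_*+\frac K{qL}\Big[(1+\eta)\theta-H+\eta-(1-\eta)Be^{(1-\eta)\theta}\Big].$$
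As $\eta\to0$, the maximum of the bracket over $\theta\in\mathbb R$ tends to $-\log B-1-H<0$. It is therefore at most $-\eta$ for small $\eta$. Since $K/q\ge c_*$, (3.2) follows. ∎

**Proof of Theorem 1.** The hypotheses give $g(0)=0$. Redefine $g=0$ on $(-\infty,0)$. Then all solutions are nonnegative, (2.1) and (2.2) with $k=1$ still hold, and (2.3) holds for $t\ge0$.

Choose $b<\beta$ and $\rho<\rho_\mu$ with $B>e^{-1-H}$, and take $\eta$ from Lemma 3.1. By the definition of $\rho_\mu$, there are arbitrarily small $r$ and $w\in W$ with $0\le w\le1$, $w=1$ on a ball $B_r$, and
$$Q_\mu(aw)\le Ka,\qquad a:=N\log(\rho/r).$$
Take the centre of $B_r$ as origin. For $L>a$ define $\ell$ by $(N-1)\log(1+(r/\ell)^q)=L-a$, and set
$$v_L=aw\ \text{ outside }B_r,\qquad v_L(x)=L-\psi(x/\ell)\ \text{ in }B_r.$$
Then $v_L\in W$, and (3.1) holds because $\ell^N\ge r^Ne^{a-L}$. In $B_r$ we have $a\le v_L\le N\log(\rho/|x|)$. So $v_L$ is bounded in every $L^s$ with $s<\infty$.

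Substitute $\xi=|x|^q/(\ell^q+|x|^q)$, and put $\xi_0=1-e^{-(L-a)/(N-1)}$. This gives
$$\int_{B_r}|\nabla v_L|^N=K(N-1)\int_0^{\xi_0}\frac{\xi^{N-1}}{1-\xi}\,d\xi=K\big(L-a-(N-1)H\big)+o(1).$$
Therefore
$$Q_\mu(v_L)\le K\big(L-(N-1)H\big)+|\mu|\int_{B_r}\Big(N\log\frac\rho{|x|}\Big)^N+o(1).$$
Fix $r$ small, and then $\mu'<\mu$ close to $\mu$. For large $L$ we obtain $Q_{\mu'}(v_L)\le K(L-(N-1)H+\eta)$.

Put $U_L=L^{-1/N}v_L$. By (2.3) and Lemma 3.1, for large $L$,
$$\max_{0\le t\le2}E(tU_L)\le c_*(1-\eta/L)+O(L^{-1-1/N})<c_*,\qquad E(2U_L)<0.$$
Moreover $\|U_L\|^N\to K$. By (2.2), the mountain pass theorem gives a Palais–Smale sequence at a level in $(0,c_*)$. Lemma 2.1 completes the proof. ∎

## 4. Linking and Theorem 2

Call a sequence $(U_L)\subset W$ a *bubble* if $\|U_L\|^N\to K$, $U_L\to0$ in $W^{1,1}$, and $U_L\ge(1-o(1))L^{1/q}$ on a set of measure at least $e^{-L-o(L)}$.

**Lemma 4.1.** *Let $(U_L)$ be a bubble. Uniformly for $w$ in a compact subset of $W$ and $0\le t\le2$,*
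$$E(w+tU_L)\le E(w)+c_*+o(1),\qquad E(w+2U_L)\to-\infty.$$

*Proof.* It suffices to consider subsequences along which $w_L\to w$ in $W$ and $t_L\to t$. The Brezis–Lieb lemma gives $\|w_L+t_LU_L\|^N\to\|w\|^N+t^NK$. Since $G$ is bounded below, Fatou's lemma settles the case $t\le1$.

Let $t>1$ and fix $t'\in(1,t)$. By (TM), $|\{|w_L|>\varepsilon L^{1/q}\}|=O(e^{-2L})$ for each $\varepsilon>0$. So $w_L+t_LU_L\ge t'L^{1/q}$ on a set of measure at least $e^{-L-o(L)}$. Since $G(s)\ge ce^{s^q}/s^q$ for large $s$, we get $\int G(w_L+t_LU_L)\to\infty$. ∎

The next proposition requires a level estimate only over a cone $D$, which may be arbitrarily small. This is why no global lower bound on $G$ is needed.

**Proposition 4.2.** *Let $\overline\mu<\lambda_k$. Let $A$ be a compact symmetric subset of a sphere $\{\|u\|=s_0\}$ with $i(A)\ge k-1$, and let $D=\{sv:v\in A,\ 0\le s\le1\}$. Suppose that:*

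1. *odd continuous maps $P_L:D\to W$ converge uniformly to a map $P$, with $E\circ P\le0$ on $D$ and $E\circ P<0$ on $A$;*
2. *for some bubble and all large $L$, we have $E(P_Lw+tU_L)<c_*$ for $w\in D$ and $0\le t\le2$.*

*Then (P) has a low-energy solution.*

*Proof.* Suppose not. Choose $\delta>0$ with $E\circ P_L\le-2\delta$ on $A$ for large $L$. By Lemma 2.1, $\|E'\|$ is bounded away from zero on $E^{-1}(I)$ for every compact $I\subset(-\infty,0)$. A truncated pseudo-gradient flow therefore gives a continuous map $\xi:[0,1]\times W\to W$ such that:

- $\xi(0,u)=u$ and $E(\xi(\tau,u))\le E(u)$;
- $\xi(\tau,u)=u$ if $E(u)\ge-\delta$;
- $E(\xi(1,u))\le-c_*-2\delta$ if $E(u)\le-2\delta$.

On $D\times[0,3]$ define
$$\gamma_0(w,\tau)=\begin{cases}\xi(\tau,P_Lw),&\tau\le1,\\ \xi(1,P_Lw)+(\tau-1)U_L,&\tau\ge1.\end{cases}$$
All the points $\xi(1,P_Lw)$ lie in one compact set. For large $L$ we have $E\circ\gamma_0<c_*$. This follows from hypothesis 2 where $E(P_Lw)\ge-\delta$, and from Lemma 4.1 elsewhere. Lemma 4.1 and the properties of $\xi$ also give
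$$E\circ\gamma_0\le-\delta\quad\text{on }\Sigma:=(A\times[0,3])\cup(D\times\{3\}).$$
Choose $\varepsilon$ as in (2.2), so small that $E>-\delta$ on $\{\|u\|\le\varepsilon\}$. Fix $L$ so large that, in addition, $\max_DE\circ P_L<\inf_{\mathcal B_\varepsilon}E$.

Let $\gamma:D\times[0,3]\to W$ be continuous and equal to $\gamma_0$ on $\Sigma\cup(D\times\{0\})$. We claim that its image meets $\mathcal B_\varepsilon$. Since $P_L$ is odd, $\gamma$ extends to an odd continuous map on $D\times[-3,3]$. The set $\Sigma'=\Sigma\cup(-\Sigma)$ is a suspension of $A$, so $i(\Sigma')\ge k$. We have $\gamma(0)=0$, and $\|\gamma\|>\varepsilon$ on $\Sigma'$. By (Ind), the compact set
$$\{(x,s)\in\Sigma'\times[0,1]:\|\gamma(sx)\|=\varepsilon\}$$
has index at least $k$. So does its image under $(x,s)\mapsto\gamma(sx)$. By the definition of $\lambda_k$, this image meets the symmetric set $\mathcal B_\varepsilon$. The claim follows.

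The minimax principle [22, Theorem 2.8] now gives a Palais–Smale sequence at the level $\inf_\gamma\max E\circ\gamma\in(0,c_*)$. This contradicts Lemma 2.1. ∎

### Proof of Theorem 2(a) and (c)

In case (a), replace $\sigma$ by $\sigma/2$ and put $p=0$. In both cases there is then $t_0>0$ with
$$NG(t)\ge(\lambda_{k-1}+\sigma|t|^p)|t|^N\qquad(|t|\le t_0).$$
Put $\zeta=p/(N+p)$.

*Step 1: a regular set of index at least $k-1$* (following [10]). For $v\in S_{k-1}$, let $y\in W$ solve $-\Delta_Ny=|v|^{N-2}v$. Testing with $y$ and with $v$ gives
$$\|y\|^N\le|v|_N^{N-1}|y|_N,\qquad|v|_N^N\le\|y\|^{N-1}.$$
Hence $\|y\|$ is bounded below, and $Jv=y/\|y\|$ satisfies $|Jv|_N\ge|v|_N$. So $J$ is an odd continuous self-map of $S_{k-1}$. By (Reg), $J^2(S_{k-1})$ is bounded in $C^{1,\tau}(\overline\Omega)$. Its closure $A_0\subset S_{k-1}$ is compact in $C^1(\overline\Omega)$, symmetric, and of index at least $k-1$. Take $A=s_0A_0$, with $s_0$ so small that $|v|_\infty\le t_0$ on $A$.

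*Step 2: a hole at the boundary.* Fix $\bar x\in\partial\Omega$ and let $\chi_r(x)=\chi(|x-\bar x|/r-2)$. This function vanishes on $B_{2r}(\bar x)$ and equals $1$ outside $B_{3r}(\bar x)$. For small $r$, the set $\Omega\cap B_{2r}(\bar x)$ contains a ball $B_r(x_r)$.

Each $v\in A_0$ satisfies $|v|\le Cr$ in $B_{3r}(\bar x)$, so $|\nabla(\chi_rv)|\le C$. Consequently, for $r\le r_0(\Omega,k)$,
$$\|\chi_rv-v\|^N\le Cr^N,\qquad Q_{\lambda_{k-1}}(\chi_rv)\le Cr^N,\qquad|\chi_rv|_N\ge c.$$
It follows that
$$E(s\chi_rv)\le C_1r^Ns^N-c_1\sigma s^{N+p}\qquad(v\in A_0,\ 0\le s\le s_0),\tag{4.1}$$
where $C_1$ and $c_1$ depend only on $\Omega$, $k$ and $p$.

Take $r^N=\vartheta L^{-\zeta}$ and $P_Lw=\chi_rw$, with $\vartheta$ chosen as follows.

- In case (a), let $\vartheta=\sigma\min\{c_1/(2C_1),\,r_0^N/\lambda_k\}$. Then $r$ is fixed, and $r\le r_0$ because $\sigma<\lambda_k$. The right side of (4.1) is negative for $s>0$.
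- In case (c), $P_L\to\mathrm{id}$. The right side of (4.1) is at most $Cr^{N/\zeta}=C\vartheta^{1/\zeta}/L$. Choose $\vartheta$ so that this is at most $c_*/(4L)$.

In both cases hypothesis 1 of Proposition 4.2 holds, and $E\circ P_L\le c_*/(4L)$ on $D$.

*Step 3: the bubble.* The Moser functions
$$U_L=L^{-1/N}\min\{L,\ N\log_+(r/|x-x_r|)\}$$
form a bubble with $\|U_L\|^N=K$. They equal $L^{1/q}$ on a ball of measure $(\omega/N)r^Ne^{-L}$. As in (2.3),
$$G(t)\ge-Ct^{N+1}+t^{q\zeta}\Phi(t)\qquad(t\ge0),$$
where $b<\beta$ in case (a), and $b$ is arbitrary in case (c).

Write $t^q=1+\theta/L$ for $0\le t\le2$. If $\theta\le-1$, then $E(tU_L)\le c_*(1-1/L)+o(1/L)$. If $-1\le\theta\le3L$, then $t^N\le1-1/L+C_Ne^\theta/L$, and so
$$E(tU_L)\le c_*\Big(1-\frac1L\Big)+\frac{(c_*C_N-c_Nb\vartheta)e^\theta}L+o(1/L).$$
Here $c_N,C_N>0$ depend only on $N$.

We can arrange $c_Nb\vartheta\ge c_*C_N$. This is always possible in case (c), and in case (a) it is possible when $\beta>C(\Omega,k)/\sigma$. Then $E(tU_L)\le c_*-c_*/(2L)$ for large $L$. Since $P_Lw$ vanishes on the support of $U_L$, the energies add, and hypothesis 2 holds. ∎

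### Proof of Theorem 2(b)

Here $K=4\pi$ and $H=1$. Choose $b<\beta$ and a point of $\Omega$, taken as origin, such that $\rho=R_\mu(0)$ satisfies $b\rho^2/4>e^{-2}$. Take $\eta$ from Lemma 3.1. Let $\ell^2=\rho^2e^{-L}$, and let $\phi\in C_c^\infty(\Omega)$ equal $1$ near $0$. Set
$$v_L=4\pi\mathcal G_\mu(\cdot,0)-\phi\log(1+\ell^2/|x|^2),\qquad U_L=L^{-1/2}v_L.$$
Near $0$ we have $v_L=L-\psi(x/\ell)+O(|x|)$, so (3.1) holds. The $v_L$ are bounded in $W^{1,1}$ and in $L^3$, and
$$(-\Delta-\mu)v_L=\frac{4\ell^2}{(\ell^2+|x|^2)^2}+e_L,\qquad|e_L|_2=O(\ell).$$
Let $\mathcal V$ be the span of the first $k-1$ eigenfunctions. Write $Q_\mu(\cdot,\cdot)$ for the bilinear form of $Q_\mu$. Testing the last equation gives
$$Q_\mu(v_L)=4\pi(L-1)+o(1),\qquad Q_\mu(v_L,w)=4\pi w(0)+O(\ell)\|w\|\quad(w\in\mathcal V).$$
In particular $(U_L)$ is a bubble.

Let $A$ be the sphere of radius $s_0\le1$ in $\mathcal V$, and put $P_Lw=w-w(0)v_L/L$. Uniformly for $w\in D$ and bounded $y$,
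$$\|P_Lw-w\|\le CL^{-1/2}\|w\|,\qquad Q_\mu(P_Lw,U_L)=O(L^{-3/2}),\qquad P_Lw(\ell y)=O(1/L).$$
The form $Q_\mu$ is negative definite on $\mathcal V$. Apply (2.3), choosing first $\mu'$ close to $\mu$ and then $s_0$ small. We obtain $E(w)\le-c\|w\|^2$ on $D$. We also obtain, for large $L$ and $0\le t\le2$,
$$E(P_Lw+tU_L)\le c_*t^2\Big(1-\frac{1-\eta}L\Big)+o(1/L)-\int\Phi(P_Lw+tU_L).$$
For $1\le t\le2$, the functions $v_L+L^{1/2}P_Lw/t$ satisfy (3.1) uniformly in $w$ and $t$. So Lemma 3.1 shows that the right side is less than $c_*$ for all $0\le t\le 2$. Proposition 4.2 applies. ∎

## 5. Sharpness

### 5.1 A necessary condition for concentration

**Lemma 5.1** (Carleson–Chang [6]). *For bounded $0\le w\in W$,*
$$\int_{\{w>0\}}e^{qw}\le|\{w>0\}|\exp\Big(H+\frac{\|w\|^N}{(N-1)K}\Big).$$

*Proof.* By symmetrization, it suffices to show that
$$\log I\le H+\frac1{N-1}\int_0^\infty\varphi'^N,\qquad I=\int_0^\infty e^{q\varphi-s}ds,$$
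for bounded nondecreasing $\varphi$ with $\varphi(0)=0$. Put $\varpi=e^{q\varphi-s}/I$, $\Pi(s)=\int_s^\infty\varpi$ and $R=\Pi-\Pi^q$. Integration by parts and Young's inequality give
$$\log I=\int(q\varphi'\Pi-\Pi-\varpi\log\varpi)\le\frac1{N-1}\int\varphi'^N-\int(R+\varpi\log\varpi).$$
Since $R+\varpi\log\varpi\ge\varpi+\varpi\log R$, the last integral is at least $1+\int_0^1\log(x-x^q)\,dx=-H$. ∎

Let $F_n$ be the primitive of $f_n$ vanishing at $0$, and let $\kappa_n=1+4n^{-q}$ for $n\ge4$. For $x\ge n^q$, the derivative of $e^x(x^{-1}+\kappa_nx^{-2})$ is at least $e^x/x$. Since $\chi$ is nondecreasing, this gives
$$0\le F_n(t)\le\tfrac1q\,t^{1-q}(1+\kappa_nt^{-q})f_n(t)\qquad(t>0).\tag{5.1}$$

In this subsection $u_n$ solves (P) with $g=g_n$, and $f_n(u_n^+)\not\equiv0$. Define $m_n>0$ by $Km_n^{N-1}=\int f_n(u_n^+)$, and put
$$z_n=\frac{u_n^+}{m_n},\qquad\nu_n=\frac{f_n(u_n^+)}{Km_n^{N-1}}\,dx,\qquad\Omega_n=\{u_n>0\},\qquad V_n(a)=|\{z_n>a\}|.$$
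We often omit the index $n$. The measure $\nu$ is a probability measure, and
$$-\Delta_Nz=\mu z^{N-1}+K\nu\quad\text{in }\Omega_n.\tag{5.2}$$

**Lemma 5.2.** *Suppose that $\int z^{N-1}\le C_0$, or that $\lambda_1(\Omega_n)\ge\mu+\delta$ with $\delta>0$. Then*
$$V(a)\le C|\Omega_n|e^{-a}\qquad(a\ge0).$$
*The constant depends only on $\Omega$, an upper bound for $\mu$, and $C_0$ or $\delta$.*

*Proof.* We use Talenti's argument [21]. Define $\tau(a)\ge1$ by
$$K\tau(a)^{N-1}=K+\mu^+\int_{\{z>a\}}z^{N-1}.$$
By (5.2), $-\frac d{da}\int_{\{z>a\}}|\nabla z|^N\le K\tau(a)^{N-1}$. A set of measure $V$ has perimeter at least $(KV^{N-1})^{1/N}$. The coarea formula and Hölder's inequality therefore give $V\le-\tau V'$ a.e. Hence
$$V(a)\le|\Omega_n|\exp\Big(-\int_0^a\frac{ds}{\tau(s)}\Big)\le|\Omega_n|e^{-a/\tau(0)}.\tag{5.3}$$
If $\tau(0)\le C$, then (5.3) gives $\tau(a)\le1+C'e^{-a/C'}$. Inserting this into (5.3) proves the lemma.

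It remains to bound $\tau(0)$ under the second hypothesis. We may assume $\tau(0)\ge2$, so that $\mu>0$. The function $y=z/\tau(0)$ satisfies $|\{y>a\}|\le|\Omega|e^{-a}$ and $\mu\int y^{N-1}\ge K/2$. In particular $\int y^N\ge c>0$. Testing (5.2) with $\min(y,j)$ gives
$$(\mu+\delta)\int\min(y,j)^N\le\mu\int y^N+Kj\,\tau(0)^{1-N}.$$
Fix $j$, depending only on the stated data, with $(\mu+\delta)\int_{\{y>j\}}y^N\le\delta c/2$. Then $\delta c/2\le Kj\,\tau(0)^{1-N}$, which bounds $\tau(0)$. ∎

The next lemma produces the sharp constant.

**Lemma 5.3.** *Suppose that, along a sequence $n\to\infty$, we have $V_n(a)\le Ce^{-a}$ and one of*
$$\text{(i)}\ \ E(u_n^+)\le c_*,\qquad\qquad\text{(ii)}\ \ Km_n^N\le q\int F_n(u_n^+).$$
*Then $m_n\to0$, and*
$$\liminf_{a\to\infty}\ \liminf_{n\to\infty}\ e^aV_n(a)\ge Ke^{-1-H}/\beta.\tag{5.4}$$

*Proof.* Write $\langle\cdot\rangle$ for the mean with respect to $\nu$. On the support of $\nu$ we have $u\ge n$. Put
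$$\Lambda=m^{-N},\qquad X=z-\Lambda,\qquad Y=z/\Lambda.$$
On $\Omega_n$ we have $m^{N-1}u=Y$, $u^q=\Lambda Y^q$ and $u^{1-q}=mY^{1-q}$.

Testing the equation gives $E(u^+)=\int\big(u^+f_n(u^+)/N-F_n(u^+)\big)$. By (5.1), condition (i) implies $m^{N-1}(n-o(1))\le1$, and condition (ii) implies $m\le2n^{1-q}$. So $m\to0$ and $\Lambda\to\infty$. Again by (5.1), the two conditions give respectively
$$\langle X\rangle\le(N-1+o(1))\langle Y^{1-q}\rangle,\qquad\quad\Lambda\langle1-Y^{1-q}\rangle\le\kappa_n\langle Y^{1-2q}\rangle.\tag{5.5}$$
The density of $\nu$ satisfies
$$\frac{d\nu}{dx}\le\frac\beta K\,\frac{e^{\Lambda Y^q}}Y.\tag{5.6}$$

*Step 1: the lower tail.* On the support of $\nu$ we have $z\ge\Lambda^{1/N}$ and $Y\ge1/\Lambda$. Where $Y\le\frac12$, we have $\Lambda Y^q\le2^{1-q}z$. So (5.6) and the bound on $V$ give
$$\nu(Y\le\tfrac12)\le C\Lambda\exp(-c\Lambda^{1/N}).$$
This set therefore contributes $o(1)$ to the mean of any quantity that is bounded on it by a power of $\Lambda$.

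Where $\frac12\le Y\le1$, concavity of $Y^{q-1}$ gives $\Lambda Y^q=zY^{q-1}\le z+(q-1)X/2$. Hence
$$\nu\big(Y\ge\tfrac12,\ -j-1<X\le-j\big)\le Ce^{-(q-1)j/2}\qquad(j=0,1,\dots).$$
It follows that $\langle(X^-)^2\rangle\le C$, and that $\limsup\langle Y^{-s}\rangle\le1$ for every $s>0$.

*Step 2: the mean of $X$.* Fix $M>0$ and put $X_M=\min(X,M)$. We claim that
$$\langle X_M\rangle\le N-1+o(1).\tag{5.7}$$
In case (i) this follows from (5.5) and Step 1. In case (ii), monotonicity and Taylor's formula give, on $\{Y\ge\frac12\}$,
$$\Lambda(1-Y^{1-q})\ge(q-1)X_M-CX_M^2/\Lambda.$$
So (5.5) and Step 1 give $(q-1)\langle X_M\rangle\le1+o(1)$, which is (5.7).

Combining (5.7) with $\langle X^-\rangle\le C$, we get $\nu(|X|\le M)\ge1-C/M$ for large $n$. Here $C$ does not depend on $M$.

*Step 3: conclusion.* Fix $a>0$ and test (5.2) with $w=(\min(z,\Lambda+M)-a)^+$. For large $n$ we have $w=\Lambda+X_M-a$ on the support of $\nu$. So (5.7) gives
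$$\|w\|^N/K\le\Lambda+N-1-a+\varepsilon(a)+o(1),$$
where $\varepsilon(a)=K^{-1}\mu^+\sup_n\int_{\{z_n>a\}}z_n^N$ tends to $0$ as $a\to\infty$.

On $\{|X|\le M\}$ we have $X=w+a-\Lambda$. There (5.6) gives $d\nu/dx\le(\beta/K+o(1))e^{\Lambda+qX}$. By Lemma 5.1,
$$1-\frac CM\le\Big(\frac\beta K+o(1)\Big)V(a)\exp\Big(\Lambda+q(a-\Lambda)+H+\frac{\Lambda+N-1-a+\varepsilon(a)}{N-1}\Big).$$
The terms in $\Lambda$ cancel, and the exponent equals $a+1+H+\varepsilon(a)/(N-1)$. Let $n$, then $M$, then $a$ tend to infinity. ∎

If $\mu<\lambda_1$ and $\beta$ is small, Lemmas 5.2 and 5.3 exclude nonnegative low-energy solutions for large $n$. By Theorem 1, this shows that $\rho_\mu<\infty$.

### 5.2 Concentration at one point

**Lemma 5.4.** *Suppose $\mu$ is not an eigenvalue of $-\Delta_N$. Let $u_n$ be nontrivial solutions for $g=g_n$ with $E(u_n)\le c_*$, where $n\to\infty$. After passing to a subsequence and changing signs,*
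$$f_n(u_n^-)\equiv0,\qquad f_n(u_n^+)\not\equiv0,\qquad E(u_n^+)\le c_*,$$
*and the supports of $\nu_n$ shrink to a point $x_0\in\overline\Omega$.*

*Proof.* By (5.1), $E(u_n)=(1/N-o(1))\int u_nf_n(u_n)$. So $\int u_nf_n(u_n)\le K+o(1)$, and $f_n(u_n)\to0$ in $L^1$.

If $|u_n|_N\ge c>0$ along a subsequence, then $u_n/|u_n|_N$ is bounded in $W$. By (BM), a weak limit is an eigenfunction with eigenvalue $\mu$, which is impossible. Hence $|u_n|_N\to0$ and $\|u_n\|^N\le K+o(1)$.

Since $g_n$ is odd, we may assume $\|u_n^-\|^N\le K/2+o(1)$. By (TM) and (Reg), $u_n^-$ is uniformly bounded. So $f_n(u_n^-)\equiv0$ and $E(u_n^+)=E(u_n)$ for large $n$. Also $f_n(u_n^+)\not\equiv0$, because $\mu$ is not an eigenvalue.

Pass to a weak limit of the measures $|\nabla u_n|^Ndx$ on $\overline\Omega$. At most one point has mass $K$. Near any other point there is a cutoff $\phi$ with $\limsup\|\phi u_n\|^N<K$. By (TM) and (Reg), $u_n$ is uniformly bounded near that point, so $f_n(u_n)$ vanishes there for large $n$. ∎

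### 5.3 Proof of Theorem 4

In each case, suppose that solutions $u_n$ of the excluded kind exist along a sequence $n\to\infty$.

**Case (a).** First suppose $E(u_n)\le c_*$, and apply Lemma 5.4. Then $Q_\mu(u_n^-)=0$, so $u_n\ge0$. Lemmas 5.2 and 5.3 give (5.4).

Suppose instead that $\Omega$ is a ball, $\mu\ge0$ and $u_n\ge0$. Then $f_n(u_n)\not\equiv0$ because $\mu<\lambda_1$. Nonnegative $C^1$ solutions of the Dirichlet problem for $-\Delta_Nu=g(u)$ in a ball, with $g\ge0$ locally bounded, are radial and nonincreasing [19, Theorem 1]. The function $I(r)=\int_{B_r}f_n(u)$ satisfies $I\le\omega r^{N-1}|u'|^{N-1}$. Hence
$$(I^q)'\le-q\omega^qr^N(F_n(u))'.$$
Integrating gives $(Km^{N-1})^q\le qK^{q-1}\int F_n(u)$, which is condition (ii). So (5.4) holds again. The support of $\nu_n$ lies in the ball $\{z_n\ge n/m_n\}$, which shrinks to the centre $x_0$.

In both situations, Lemma 5.2 and (Reg) give a subsequence with $z_n\to Z$ in $C^1_{\rm loc}(\overline\Omega\setminus\{x_0\})$ and in every $L^s$, $s<\infty$. Take $x_0=0$. By (5.4),
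$$\liminf_{a\to\infty}e^a|\{Z\ge a\}|\ge Ke^{-1-H}/\beta.\tag{5.8}$$

*The point $0$ is interior.* Suppose $0\in\partial\Omega$. Extend $Z$ by zero and put $D(r)=\int_{|x|>r}|\nabla Z|^N$. Caccioppoli's inequality for $-\Delta_NZ=\mu Z^{N-1}$ gives
$$D(2r)\le C+Cr^{-N}\int_{r<|x|<2r}Z^N.$$
Since $Z$ lies in every $L^s$, we get $D(r)=O(r^{-\varepsilon})$ for every $\varepsilon>0$.

The function $Z$ vanishes on a fixed fraction of each small annulus. So Poincaré's inequality also gives $D(2r)\le C+C(D(r)-D(2r))$, that is,
$$D(r)\ge(1+1/C)D(2r)-1.$$
If $D$ were unbounded, it would therefore grow at least like a positive power of $1/r$. Hence $D$ is bounded and $Z\in W^{1,N}(\mathbb R^N)$. Then $e^{2Z}\in L^1(\Omega)$, contradicting (5.8).

*The singularity of $Z$.* Let $\Gamma(x)=-N\log|x|$, and let $y_n\in W$ solve $-\Delta_Ny_n=K\nu_n$. As in (5.3), $|\{y_n>a\}|\le|\Omega|e^{-a}$. So a subsequence converges in $C^1_{\rm loc}(\Omega\setminus\{0\})$ to a nonnegative $N$-harmonic function $y$ with flux $K$ around $0$. By the theorems on isolated singularities in [20] and [16, Theorem 1.1], $y-\Gamma$ is bounded near $0$, and $|x||\nabla(y-\Gamma)|\to0$ as $x\to0$.

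Subtract the equations for $z_n$ and $y_n$. The right side $\mu z_n^{N-1}$ is bounded in $L^2$, and
$$(|\xi|^{N-2}\xi-|\xi'|^{N-2}\xi')\cdot(\xi-\xi')\ge c|\xi-\xi'|^N.$$
Testing with $z_n-y_n$ and its Stampacchia truncations shows that $z_n-y_n$ is bounded in $W\cap L^\infty$. Thus $Z-\Gamma$ is bounded in $\Omega$, and for each $M>1$,
$$\int_{r/M<|x|<Mr}|\nabla(Z-\Gamma)|^N\to0\qquad(r\to0).$$
By (Reg), there are $r_j\to0$ and $R>0$ such that, with $a_j=N\log(R/r_j)$,
$$Z(r_jx)-a_j\to\Gamma(x)\quad\text{locally uniformly in }\mathbb R^N\setminus\{0\}.$$
Since $Z-\Gamma$ is bounded, $\{Z\ge a_j\}$ lies between two concentric balls of radii $(1\pm o(1))r_j$. Its measure is $(K(R/N)^N+o(1))e^{-a_j}$. So (5.8) gives
$$\beta\ge e^{-1-H}(N/R)^N.$$

*Comparison of $R$ and $\rho_\mu$.* Test (5.2) with $\min(z_n,a_j)$ and let $n\to\infty$. This shows that $\min(Z,a_j)\in W$ and
$$Q_\mu(\min(Z,a_j))\le Ka_j+o(1)\qquad(j\to\infty).$$
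The function $\min(Z,a_j)/a_j$ is admissible for $c_\mu(r_j')$ with some $r_j'=(1-o(1))r_j$. Therefore $(\omega/c_\mu(r_j'))^{1/(N-1)}\ge a_j/N-o(1)$, and $\rho_\mu\ge R$. We conclude that $\beta\ge e^{-1-H}(N/\rho_\mu)^N$, a contradiction.

**Case (b).** By Lemma 5.4, $(-\Delta-\mu)(u_n/m_n)=4\pi\nu_n$ in $\Omega$, and $\nu_n\rightharpoonup\delta_{x_0}$. By linear theory, $u_n/m_n$ converges in $L^1$ to $4\pi\mathcal G_\mu(\cdot,x_0)$ if $x_0\in\Omega$, and to $0$ if $x_0\in\partial\Omega$. So Lemmas 5.2 and 5.3 apply, and the left side of (5.4) is at most $\pi R_\mu^2$. This gives $\beta\ge4/(e^2R_\mu^2)$, a contradiction.

**Case (c).** The eigenvalue $\lambda_1$ is isolated, so Lemma 5.4 applies for small $\sigma$. If $u_n\ge0$, then $u_n>0$ by the strong maximum principle, and $-\Delta_Nu_n\ge\mu u_n^{N-1}$. Picone's inequality [2] then gives $\mu\le\lambda_1$, which is false. Hence $v=u_n^-/|u_n^-|_N$ is well defined. It is Lipschitz and satisfies $Q_\mu(v)=0$, that is, $Q_{\lambda_1}(v)=\sigma$.

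Let $\varphi>0$ be a first eigenfunction. By Hopf's lemma it is comparable to $\operatorname{dist}(\cdot,\partial\Omega)$, so $w=v/\varphi$ is bounded. Apply
$$|\xi'|^N\ge|\xi|^N+N|\xi|^{N-2}\xi\cdot(\xi'-\xi)+c|\xi'-\xi|^N$$
with $\xi=w\nabla\varphi$ and $\xi'=\nabla v$. This gives
$$|\nabla v|^N\ge|\nabla\varphi|^{N-2}\nabla\varphi\cdot\nabla(v^N/\varphi^{N-1})+c\,\varphi^N|\nabla w|^N.$$
Integrating, we get $\int\varphi^N|\nabla w|^N\le C\sigma$. Let $\bar w$ be the mean of $w$ over $\Omega$. The weighted Poincaré inequality of Boas and Straube [3] yields
$$\int|w-\bar w|^N\le C\int\operatorname{dist}(x,\partial\Omega)^N|\nabla w|^N\le C\sigma.$$
Since $|\varphi w|_N=1$, we have $\bar w\ge c>0$ for small $\sigma$. As $w=0$ on $\Omega_n$, it follows that $|\Omega_n|\le C\sigma$.

By the Faber–Krahn inequality, $\lambda_1(\Omega_n)\ge\mu+1$ for small $\sigma$. Lemma 5.2 gives $V_n(a)\le C\sigma e^{-a}$ with $C=C(\Omega)$. Then (5.4) gives $\beta\ge Ke^{-1-H}/(C\sigma)$. This is a contradiction when $c(\Omega)$ is small enough. ∎

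## References

1. Adimurthi, Existence of positive solutions of the semilinear Dirichlet problem with critical growth for the $n$-Laplacian, *Ann. Scuola Norm. Sup. Pisa* 17 (1990).
2. W. Allegretto, Y. X. Huang, A Picone's identity for the $p$-Laplacian and applications, *Nonlinear Anal.* 32 (1998).
3. H. Boas, E. Straube, Integral inequalities of Hardy and Poincaré type, *Proc. Amer. Math. Soc.* 103 (1988).
4. L. Boccardo, F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, *Nonlinear Anal.* 19 (1992).
5. M. Calanchi, B. Ruf, Z. Zhang, Elliptic equations in $\mathbb R^2$ with one-sided exponential growth, *Commun. Contemp. Math.* 6 (2004).
6. L. Carleson, S.-Y. A. Chang, On the existence of an extremal function for an inequality of J. Moser, *Bull. Sci. Math.* 110 (1986).
7. D. G. de Figueiredo, J. M. do Ó, B. Ruf, On an inequality by N. Trudinger and J. Moser and related elliptic equations, *Comm. Pure Appl. Math.* 55 (2002).
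8. D. G. de Figueiredo, O. H. Miyagaki, B. Ruf, Elliptic equations in $\mathbb R^2$ with nonlinearities in the critical growth range, *Calc. Var.* 3 (1995); corrigendum, 4 (1996).
9. D. G. de Figueiredo, B. Ruf, Existence and non-existence of radial solutions for elliptic equations with critical exponent in $\mathbb R^2$, *Comm. Pure Appl. Math.* 48 (1995).
10. M. Degiovanni, S. Lancelotti, Linking solutions for $p$-Laplace equations with nonlinearity at critical growth, *J. Funct. Anal.* 256 (2009).
11. J. M. do Ó, Semilinear Dirichlet problems for the $N$-Laplacian in $\mathbb R^N$ with nonlinearities in the critical growth range, *Differential Integral Equations* 9 (1996).
12. E. Fadell, P. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, *Invent. Math.* 45 (1978).
13. M. Flucher, Extremal functions for the Trudinger–Moser inequality in 2 dimensions, *Comment. Math. Helv.* 67 (1992).
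14. T. C. Ho, K. Perera, On a class of critical $N$-Laplacian problems, arXiv:2111.11611.
15. S. Ibrahim, N. Masmoudi, K. Nakanishi, F. Sani, Sharp threshold nonlinearity for maximizing the Trudinger–Moser inequalities, arXiv:1902.00958.
16. S. Kichenassamy, L. Véron, Singular solutions of the $p$-Laplace equation, *Math. Ann.* 275 (1986).
17. G. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, *Nonlinear Anal.* 12 (1988).
18. K. Perera, R. P. Agarwal, D. O'Regan, *Morse Theoretic Aspects of $p$-Laplacian Type Operators*, AMS, 2010.
19. J. Serra, Radial symmetry of solutions to diffusion equations with discontinuous nonlinearities, arXiv:1101.5094.
20. J. Serrin, Local behavior of solutions of quasi-linear equations, *Acta Math.* 111 (1964).
21. G. Talenti, Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces, *Ann. Mat. Pura Appl.* 120 (1979).
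22. M. Willem, *Minimax Theorems*, Birkhäuser, 1996.
23. Y. Yang, K. Perera, $N$-Laplacian problems with critical Trudinger–Moser nonlinearities, *Ann. Sc. Norm. Super. Pisa* (5) 16 (2016); arXiv:1406.6242.
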